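\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dMod}{dMod}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\lip}{lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Duality of moduli of Lipschitz homology classes]{A Short Proof of the Duality of Moduli of Lipschitz Homology Classes}
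\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kangasniemi and Prywes proved an exact duality for the differential form modulus on compact oriented Lipschitz Riemannian $n$-manifolds. Each non-torsion relative $k$-homology class $c$ determines a unique real $(n-k)$-class $c'$ that has intersection number $1$ with $c$ and satisfies $\dMod_p(c)^{1/p}\dMod_q(c')^{1/q}=1$. We give a short proof, valid for $0\le k\le n$, for all conjugate exponents $p,q\in(1,\infty)$ and for mixed boundary conditions. The most technical step of the original argument, that no relative homology class is $p$-exceptional, is reduced to one averaging inequality. Flat forms and sheaf cohomology are replaced by a computation with a partition of unity, and $p$-harmonic forms by the Hahn--Banach theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fuglede \cite{Fuglede} extended the modulus of a path family to families of measures and, through them, to families of Lipschitz surfaces. Surfaces of complementary dimensions need not have reciprocal moduli in his sense. Kangasniemi and Prywes \cite{KP} restored reciprocity with a modulus $\dMod_p$ that tests surfaces against differential forms. The purpose of this paper is to give a short, self-contained proof of their theorem. Without boundary, it reads as follows.

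\begin{theorem}[Kangasniemi--Prywes]\label{thm:closed}
Suppose that $M$ is a compact oriented Lipschitz Riemannian $n$-manifold without boundary, and that $p,q\in(1,\infty)$ are H\"older conjugate. For each non-torsion class $c\in H_k^{\lip}(M;\Z)$, with Poincar\'e dual $c^*$, exactly one class $c'\in H^{\lip}_{n-k}(M;\R)$ satisfies
\[
\ip{c^*}{c'}=1\qquad\text{and}\qquad \dMod_p(c)^{1/p}\dMod_q(c')^{1/q}=1.
\]
\end{theorem}

\subsection{Modulus and duality}
The two families of paths that join opposite sides of a planar quadrilateral have reciprocal conformal moduli \cite{AB}. Gehring \cite{Gehring} and Ziemer \cite{Ziemer} obtained the corresponding identity in space, for the paths that join two continua and the surfaces that separate them. Freedman and He \cite{FH} found a solid torus in which the identity fails for homology classes. They also showed that it holds for suitable norms of de Rham classes on smooth manifolds. Lohvansuu \cite{Lohvansuu} proved that in Lipschitz cubes the product of the classical moduli is at most $1$, in every codimension.

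\subsection{Modulus with differential forms}
The definition in \cite{KP} extends the vector modulus of Aikawa and Ohtsuka \cite{AO} from paths to chains. A $k$-form $\omega\in L^p$ is \emph{weakly admissible} for a family $\cS$ of Lipschitz $k$-chains if $\int_\sigma\omega\ge1$ for all $\sigma\in\cS$ outside a \emph{$p$-exceptional} family, that is, a family of classical $p$-modulus zero. One sets
\[
\dMod_p(\cS)=\inf\Bigl\{\int_M\abs{\omega}^p\vol:\ \omega\text{ is weakly admissible for }\cS\Bigr\}.
\]
A homology class is regarded as the family of its Lipschitz representatives.

We prove the relative form of the duality, which contains Theorem \ref{thm:closed} as the case $D=E=\emptyset$. From now on $M$ is a compact oriented Lipschitz Riemannian $n$-manifold. Its boundary is the union of two compact Lipschitz $(n-1)$-submanifolds $D$ and $E$, possibly empty, with $D\cap E=\partial D=\partial E$. This is the setting of \cite[Section 9]{KP}. We fix $0\le k\le n$ and conjugate exponents $p,q\in(1,\infty)$.

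\begin{theorem}[{\cite[Theorem 1.2]{KP}}]\label{thm:relative}
For each non-torsion class $c\in H_k^{\lip}(M,D;\Z)$, with Poincar\'e dual $c^*$, exactly one class $c'\in H^{\lip}_{n-k}(M,E;\R)$ satisfies
\[
\ip{c^*}{c'}=1\qquad\text{and}\qquad \dMod_p(c)^{1/p}\dMod_q(c')^{1/q}=1.
\]
\end{theorem}

The version for integral generators follows in a few lines.

\begin{theorem}[{\cite[Theorem 1.3]{KP}}]\label{thm:integral}
If $H_k^{\lip}(M,D;\Z)$ and $H_{n-k}^{\lip}(M,E;\Z)$ are infinite cyclic, with generators $c$ and $c'$, then $\dMod_p(c)^{1/p}\dMod_q(c')^{1/q}=1$.
\end{theorem}

\subsection{Ideas of the proofs}
Let $Z^k_p(D)$ be the space of weakly closed $k$-forms in $L^p$ whose tangential part vanishes on $D$. Each such form has a class $[\omega]\in H^k(M,D;\R)$. The duality follows by the Hahn--Banach theorem from this description of the admissible forms.

\begin{theorem}\label{thm:admissible}
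Let $c\in H_k^{\lip}(M,D;\K)$, where $\K\in\{\Z,\R\}$. A $k$-form $\omega\in L^p$ is weakly admissible for $c$ if and only if $\omega\in Z^k_p(D)$ and $\ip{[\omega]}{c}\ge1$.
\end{theorem}

As in \cite{KP}, two facts lie behind this description. The simplification is in how they are proved.

The first is that no homology class is $p$-exceptional. In \cite[Section 6]{KP} a density is smoothed chart by chart. In the relative case this requires collars and a delicate induction, to show that a perturbed chain can be cut along a hypersurface and remain Lipschitz. We never cut a chain. We push it into $M$ by a random map $F^{t,\bv}$, whose displacement away from $D$ is scaled by $t$, and reconnect it to $D$ along the trace of its boundary. The average of $\rho\in L^p$ over the possible positions of any one point is $O(t^{-1/p})$. This is integrable in $t$, which is all that is needed.

The second is a de Rham theorem for $Z^k_p(D)$ that is compatible with periods and products. In \cite{KP} it rests on Wolfe's integral of flat forms and on comparing several resolutions of sheaves. We use only the forms $f_0\,df_1\wedge\dots\wedge df_k$ with Lipschitz $f_l$, which can be integrated directly over every Lipschitz chain. Every closed form is a Whitney form plus a limit of exact forms of this kind, and for Whitney forms the product formula is a pointwise identity.

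Many ingredients are borrowed. The overall plan is that of \cite{KP}, as are the use of localized translations in this problem and the device of adding multiples of a boundary to a cycle. Composing such translations goes back to de Rham's regularization \cite{deRham}. Lohvansuu \cite[Section 3]{Lohvansuu} corrects translated cycles by a homotopy, and the testing of modulus against random measures is studied in \cite{ADS}. Detecting closedness by mollification is Fuglede's idea \cite[Chapter III]{Fuglede}. Section \ref{sec:cohomology} adapts the arguments of Weil \cite{Weil} and Whitney \cite{Whitney}. Its conclusion is not new; see \cite{GKS,Teleman,GMM,KP} for de Rham theorems on Lipschitz manifolds. Tuples of Lipschitz functions serve as forms in \cite{AK}. For convex duality between closed forms on smooth manifolds, see \cite{FH,Backus}.

No result of \cite{KP} and no de Rham theorem is assumed. Beyond basic analysis, we quote Fuglede's description of exceptional families, Stokes' formula for Lipschitz maps, the agreement of Lipschitz and singular homology, and textbook algebraic topology. The results of \cite{KP} on noncompact manifolds are not needed for the duality and are not reproved.

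\subsection*{Structure of this paper}
Sections \ref{sec:manifolds} and \ref{sec:chains} set up forms and chains. The two facts above are proved in Sections \ref{sec:cohomology} and \ref{sec:exceptional}. Section \ref{sec:modulus} deduces Theorem \ref{thm:admissible}, and Section \ref{sec:duality} the duality theorems.

\section{Lipschitz manifolds}\label{sec:manifolds}

Using finitely many charts and cut-off functions, we fix a bilipschitz embedding $M\subset\R^N$ and measure distances in $\R^N$. The Riemannian metric is measurable and locally comparable in charts to the Euclidean one. It serves only to define the norms $\norm{\omega}_p=(\int_M\abs{\omega}^p\vol)^{1/p}$.

\subsection{Box charts}
A \emph{box chart} is an open set $U\subset M$ with a bilipschitz homeomorphism onto
\[
Q=\{x\in(-1,1)^n:\ x_1\ge0\text{ if $U$ meets $D$},\ \ x_n\ge0\text{ if $U$ meets $E$}\}.
\]
We require that $U\cap D$, if nonempty, corresponds to the face $\{x_1=0\}$, and that $U\cap E$, if nonempty, corresponds to the face $\{x_n=0\}$. When $n=1$, the set $U$ may not meet both. Every point is the centre of arbitrarily small box charts. At a point of $\partial D$, take a half-space chart in which $D$ and $E$ are the two halves of the bounding hyperplane, and halve the angle around their common edge.

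We identify $U$ with $Q$. For a form $\omega$ on $U$, we write $\tilde\omega$ for its extension by zero to $\R^n$. Removing the face $E$ and continuing $Q$ across the face $D$ gives the open convex set
\[
\Omega=\{x\in(-1,1)^n:\ x_n>0\text{ if $U$ meets $E$}\}.
\]
Exchanging $x_1$ and $x_n$ exchanges the roles of $D$ and $E$. Thus every definition and result for $(D,p,k)$ has a counterpart for $(E,q,n-k)$.

\subsection{Elementary forms}
An \emph{elementary $j$-form} is a finite formal sum of monomials
\[
f_0\,df_1\wedge\dots\wedge df_j,\qquad f_l\colon M\to\R\text{ Lipschitz}.
\]
The \emph{carrier} of this monomial is $\bigcap_l\spt f_l$. For $A\subset M$, let $\cE^j_A$ consist of the sums in which all carriers are disjoint from $A$. The usual formulas define $d$ and $\wedge$, and they do not enlarge carriers. Hence $d\cE_A\subset\cE_A$ and $\cE_E\wedge\cE_D\subset\cE_{\partial M}$.

An elementary form determines a bounded measurable form that vanishes off its carriers. Mollifying the $f_l$ in charts shows that $d$ agrees with the distributional exterior derivative. A smooth form with compact support in $(-1,1)^n$ restricts on a box chart to an elementary form. This form lies in $\cE_D$ if the support misses the face $D$.

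\subsection{Closed forms}
\begin{definition}
A form $\omega\in L^p(U)$ is \emph{$D$-closed} in the box chart $U$ if $d\tilde\omega=0$ on $\Omega$ in the sense of distributions. The $k$-forms in $L^p(M)$ that are $D$-closed in every box chart form a closed subspace $Z^k_p(D)$.

For forms $\tau,\omega\in L^p(U)$, we call $\tau$ a \emph{$D$-primitive} of $\omega$ if there are $\tau_\nu\in\cE_D$ with $\tau_\nu\to\tau$ and $d\tau_\nu\to\omega$ in $L^p$ on every compact subset of $U$.
\end{definition}

A form $\theta\in\cE_D$ vanishes near $D$, so $d\tilde\theta=\widetilde{d\theta}$ on $\Omega$. Passing to the limit, we see that
\begin{equation}\label{eq:primzero}
\text{a $D$-primitive of $0$ is $D$-closed.}
\end{equation}
The following Poincar\'e lemma uses the averaged homotopy operator of \cite{IL}, with its base placed outside $M$ as in \cite[Section 5]{KP}.

\begin{lemma}\label{lem:poincare}
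Let $\omega\in L^p(U)$ be a $D$-closed $j$-form in a box chart $U$. If $j\ge1$, then $\omega$ has a $D$-primitive. If $j=0$, then $\omega$ is constant, and it is zero if $U$ meets $D$.
\end{lemma}

\begin{proof}
The case $j=0$ holds because $\Omega$ is connected. For $j\ge1$, choose a ball $G\subset\frac12\Omega$ that lies in $\{x_1<0\}$ if $U$ meets $D$, and set
\[
T\alpha(x)=\frac1{\abs G}\int_G\int_0^1t^{j-1}\,\iota_{x-y}\,\alpha(tx+(1-t)y)\,dt\,dy.
\]
If $\alpha$ is smooth, the classical Poincar\'e formula gives $dT\alpha=\alpha$ on any convex open set that contains $G$ and on which $d\alpha=0$. The operator $T$ is bounded on $L^p(\Omega)$, by Jensen's inequality and the estimate
\[
\int_\Omega\int_G\abs{\alpha(tx+(1-t)y)}^p\,dy\,dx\le2^n\abs\Omega\int_\Omega\abs\alpha^p.
\]
To see the estimate, integrate first in $x$ if $t\ge\frac12$, and first in $y$ otherwise.

Take mollifiers $\kappa_\nu$ whose supports shrink to the origin, lie in $\{y_1>0\}$ if $U$ meets $D$, and lie in $\{y_n<0\}$ if $U$ meets $E$. Then $\omega_\nu=\tilde\omega*\kappa_\nu\to\tilde\omega$ in $L^p$, so $T\omega_\nu\to T\tilde\omega$ in $L^p(\Omega)$. For each $r\in(\frac12,1)$ and all large $\nu$, the form $\omega_\nu$ is closed on $r\Omega$, and hence $dT\omega_\nu=\omega_\nu$ there. If $U$ meets $D$, then $\omega_\nu$ vanishes on a half-space $\{x_1<\delta_\nu\}$ with $\delta_\nu>0$. This half-space contains $G$, so $T\omega_\nu$ vanishes on it too. Multiplying the forms $T\omega_\nu$ by cut-off functions that exhaust $(-1,1)^n$, we obtain forms in $\cE_D$ which show that $T\tilde\omega$ is a $D$-primitive of $\omega$.
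\end{proof}

\section{Lipschitz chains and integration}\label{sec:chains}

\subsection{Lipschitz homology}
Lipschitz chains are finite combinations of Lipschitz maps from the standard simplex $\Delta_j$, with coefficients in $\K\in\{\Z,\R\}$. Suppose that in a metric space every neighbourhood of a point contains a smaller neighbourhood that is Lipschitz contractible inside it. Then the inclusion of Lipschitz chains into singular chains is an isomorphism on homology \cite{Mitsuishi}; see also \cite[Corollary 1.6]{RS}. The five lemma extends this to pairs. We use it for Lipschitz manifolds and finite polyhedra, and identify the two homologies.

Cohomology has real coefficients. Let $[M]\in H_n(M,\partial M)$ be the fundamental class. By Poincar\'e--Lefschetz duality \cite[Theorem 3.43]{Hatcher}, the pairing
\[
u\cdot w=\ip{u\smile w}{[M]},\qquad u\in H^{n-k}(M,E),\quad w\in H^k(M,D),
\]
of finite-dimensional spaces is perfect. The Poincar\'e dual of $c\in H_k(M,D;\K)$ is determined over $\R$ by
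\begin{equation}\label{eq:PD}
c^*\cdot w=\ip wc\qquad\text{for all }w\in H^k(M,D).
\end{equation}
For an integral class $c$, we have $c^*\ne0$ exactly when $c$ is non-torsion. A different sign convention would only replace $c'$ by $-c'$ in Theorem \ref{thm:relative}.

\subsection{Integration of elementary forms}
For a Lipschitz simplex $s\colon\Delta_j\to M$, put
\begin{equation}\label{eq:elemint}
\int_sf_0\,df_1\wedge\dots\wedge df_j=\int_{\Delta_j}(f_0\circ s)\,d(f_1\circ s)\wedge\dots\wedge d(f_j\circ s),
\end{equation}
and extend linearly. Forms in $\cE_A$ have integral zero over chains in $A$. Stokes' formula $\int_\Delta f^*d\alpha=\int_{\partial\Delta}f^*\alpha$ holds for Lipschitz maps $f$ from a simplex to Euclidean space and smooth $\alpha$ \cite[4.1.14, 4.1.25]{Federer}. Hence $\int_\sigma d\theta=\int_{\partial\sigma}\theta$ for every elementary form $\theta$ and every Lipschitz chain $\sigma$.

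Where the derivatives exist, $d(f_l\circ s)$ annihilates $\ker Ds$, since $f_l$ is Lipschitz. Therefore
\begin{equation}\label{eq:rank}
\text{the integrand in \eqref{eq:elemint} vanishes a.e.\ on }\{\operatorname{rank}Ds<j\}.
\end{equation}

\begin{lemma}\label{lem:fundamental}
If $z$ is a Lipschitz representative of $[M]$, then $\int_z\theta=\int_M\theta$ for all $\theta\in\cE^n_{\partial M}$. In particular, $\int_Md\theta'=0$ for all $\theta'\in\cE^{n-1}_{\partial M}$.
\end{lemma}

\begin{proof}
By a Lipschitz partition of unity, we may assume that the carriers of $\theta$ lie in a compact subset $S$ of the interior of a closed coordinate box $R\subset M\setminus\partial M$. Triangulate $R$ with the orientation of $M$. By the definition of the fundamental class, $z$ and $R$ represent the same element of $H_n(M,M\setminus S)$. So $z-R=\partial w+z'$ for Lipschitz chains $w$ in $M$ and $z'$ in $M\setminus S$. Now $\int_{z'}\theta=0$. Also $\int_{\partial w}\theta=\int_wd\theta=0$ by \eqref{eq:rank}, because Lipschitz maps into $M$ have rank at most $n$ a.e. Thus $\int_z\theta=\int_R\theta=\int_M\theta$. The last claim follows from Stokes' formula.
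\end{proof}

\subsection{Integration of $L^p$-forms}\label{subsec:Lp}
For a Lipschitz $k$-simplex $s$, let $\mu_s$ be the image under $s$ of the measure $Js\,d\xi$ on $\Delta_k$, where $Js=\sqrt{\det(Ds^TDs)}$. For $k=0$ this is a unit mass. If $\sigma=\sum a_is_i$ with distinct $s_i$, set $\mu_\sigma=\sum\abs{a_i}\mu_{s_i}$. Given a Borel function $\rho\colon M\to[0,\infty]$, we call $\sigma$ \emph{$\rho$-finite} if $\int\rho\,d\mu_\sigma<\infty$. The $\rho$-finite chains form a group.

By \cite[Theorem 2]{Fuglede}, a family is $p$-exceptional if and only if there is a $\rho\in L^p(M)$ for which none of its members is $\rho$-finite. So a property holds for \emph{$p$-a.e.}\ chain precisely when, for some $\rho\in L^p$, it holds for all $\rho$-finite chains. Computing Jacobians in charts, as \cite{KP} does, changes each $\mu_\sigma$ by a bounded factor and gives the same notion. Countably many such properties can be imposed at once, by summing small multiples of the functions $\rho$. If $X$ is a Borel null set, then $\mu_\sigma(X)=0$ for $p$-a.e.\ $\sigma$: take $\rho=\infty$ on $X$ and $\rho=0$ elsewhere.

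Let $\omega\in L^p$ be a $k$-form, with Borel representatives in finitely many charts covering $M$. Outside a Borel null set $X$, the transition maps are differentiable and the representatives transform correctly. If $\mu_s(X)=0$, then at a.e.\ $\xi$ either $s(\xi)\notin X$ or $Js(\xi)=0$. The pull-backs computed in different charts therefore agree a.e.\ and define $s^*\omega$. This defines $\int_\sigma\omega$ for $p$-a.e.\ $\sigma$, with $\abs{\int_\sigma\omega}\le C\int\abs\omega\,d\mu_\sigma$. Enlarging $X$ shows that other choices alter the integral only on a $p$-exceptional family. In the same way, the chain rule off $X$ and \eqref{eq:rank} show that for an elementary form the integral agrees with \eqref{eq:elemint} on $p$-a.e.\ chain.

We also need \emph{Fuglede's lemma}: if $\omega_\nu\to\omega$ in $L^p$, then along a subsequence $\int_\sigma\omega_\nu\to\int_\sigma\omega$ for $p$-a.e.\ $\sigma$. Indeed, arrange that $\sum2^\nu\norm{\omega_\nu-\omega}_p<\infty$ and take $\rho=\sum2^\nu\abs{\omega_\nu-\omega}$.

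\section{Cohomology of closed forms}\label{sec:cohomology}

This section proves the following de Rham theorem.

\begin{prop}\label{prop:derham}
There are linear surjections $Z^k_p(D)\to H^k(M,D)$ and $Z^{n-k}_q(E)\to H^{n-k}(M,E)$, denoted by square brackets, with the following properties.
\begin{enumerate}
\item\label{dr:product} If $\zeta\in Z^{n-k}_q(E)$ and $\omega\in Z^k_p(D)$, then $\int_M\zeta\wedge\omega=[\zeta]\cdot[\omega]$.
\item\label{dr:periods} If $\omega\in Z^k_p(D)$, then $\int_\sigma\omega=\ip{[\omega]}{[\sigma]}$ for $p$-a.e.\ relative $k$-cycle $\sigma$ of $(M,D)$.
\item\label{dr:exact} If $\theta\in\cE^{k-1}_D$, then $d\theta\in Z^k_p(D)$ and $[d\theta]=0$.
\end{enumerate}
The last two properties also hold for $(E,q,n-k)$.
\end{prop}

\subsection{Whitney forms}
Let $\{\phi_i\}$ be a finite Lipschitz partition of unity on $M$, whose supports $S_i$ are nonempty and have diameter at most $\eps$. Call a tuple $I=(i_0,\dots,i_j)$, with repetitions allowed, a \emph{$j$-simplex} if $S_I=S_{i_0}\cap\dots\cap S_{i_j}$ is nonempty. These are the ordered simplices of a finite complex $K$. For $A\in\{D,E,\partial M\}$, the simplices with $S_I\cap A\ne\emptyset$ form a subcomplex $K_A$. The Lipschitz map $\lambda\colon M\to\abs K$ with barycentric coordinates $\phi_i$ sends $A$ into $\abs{K_A}$.

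Let $C^j(K,K_A)$ be the space of real functions $I\mapsto a_I$ on $j$-simplices that vanish on $K_A$. With the usual operations $\delta$ and $\smile$, these cochains compute the cohomology of $(\abs K,\abs{K_A})$ and its products. Every class has an alternating representative \cite[\S\S13, 34, 49]{Munkres}.

\begin{lemma}\label{lem:cover}
If $\eps$ is small enough, then:
\begin{enumerate}
\item $\lambda^*\colon H^*(K,K_A)\to H^*(M,A)$ is surjective for $A=D$ and $A=E$;
\item the simplices $I$ of dimension at most $n+1$ can be assigned box charts $U_I\supset S_I$ so that $U_I\subset U_{I'}$ whenever $I'$ is obtained from $I$ by deleting an entry.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compact manifolds are Euclidean neighbourhood retracts. Hence $H^*(M,A)$ is the direct limit of $H^*(O,O')$ over pairs of open neighbourhoods of $(M,A)$ in $\R^N$ \cite[VIII.6]{Dold}. As the limit is finite-dimensional, some $H^*(O,O')$ maps onto it. Let $h\colon\abs K\to\R^N$ be affine on simplices and send each vertex $i$ into $S_i$. It maps a simplex $I$ to within $\eps$ of any point of $S_I$. For small $\eps$, therefore, $h$ maps $(\abs K,\abs{K_A})$ into $(O,O')$, and $h\circ\lambda$ is linearly homotopic to the inclusion $(M,A)\to(O,O')$. So $\lambda^*h^*$ is surjective.

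(2) By the Lebesgue number lemma, there are $r_0>r_1>\dots>r_{n+2}>0$ such that every set of diameter at most $3r_{j+1}$ lies in a box chart of diameter less than $r_j$. Let $\eps\le r_{n+2}$. For a $j$-simplex $I$, choose such a chart $U_I$ containing the $r_{j+1}$-neighbourhood of $S_I$ in $M$. Then $U_I$ lies in the $r_j$-neighbourhood of $S_I\subset S_{I'}$, and hence in $U_{I'}$.
\end{proof}

Fix such a partition of unity. For a $j$-cochain $a$, define
\[
W(a)=\sum_I\theta_I\wedge a_I,\qquad \theta_I=\phi_{i_0}\,d\phi_{i_1}\wedge\dots\wedge d\phi_{i_j}.
\]
The carrier of $\theta_I$ is $S_I$, so $W$ maps $C^j(K,K_A)$ into $\cE^j_A$. We also allow each $a_I$ to be a form on $U_I$, in which case $\delta a$ is defined using restrictions.

At almost every point, $d\phi_i=0$ whenever $\phi_i=0$. Only the indices with $\phi_i>0$ then contribute, and every tuple of these indices is a simplex. Expand $W(\delta a)$. For $l\ge1$, the terms in which $i_l$ is deleted sum to zero, since $\sum d\phi_i=0$. Using $\sum\phi_i=1$ in the remaining terms gives
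\begin{equation}\label{eq:Wdelta}
W(\delta a)=\sum_Id\theta_I\wedge a_I.
\end{equation}
For real cochains this says that $W(\delta a)=dW(a)$ a.e.

\begin{lemma}\label{lem:whitney}
Let $a\in C^j(K,K_A)$ be a cocycle.
\begin{enumerate}
\item $\int_\sigma W(a)=\ip{\lambda^*[a]}{[\sigma]}$ for every Lipschitz relative cycle $\sigma$ of $(M,A)$.
\item $W(a'\smile a)=W(a')\wedge W(a)$ a.e., for every real cochain $a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrate $W(a)$ over Lipschitz simplices in $\abs K$ by using their barycentric coordinates in place of the $\phi_i$. The integral in question is then the integral over $\lambda_\#\sigma$. The derivation of \eqref{eq:Wdelta} applies to these coordinates as well, and the integral vanishes on simplices in $\abs{K_A}$. By Stokes' formula, the integral over a relative cycle of $(\abs K,\abs{K_A})$ depends only on $[a]$ and on the class of the cycle. We may therefore assume that $a$ is alternating and that the cycle consists of affine simplices $I$. If the vertices of $I$ are distinct, each of their $(j+1)!$ orderings contributes $a_I/(j+1)!$ to $\int_IW(a)$. Otherwise both $\int_IW(a)$ and $a_I$ vanish. In either case $\int_IW(a)=a_I$, as required.

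(2) Work at a point as above, with indices restricted to those for which $\phi_i>0$. Put
\[
\gamma_i=\sum_{m_1,\dots,m_j}a_{(i,m_1,\dots,m_j)}\,d\phi_{m_1}\wedge\dots\wedge d\phi_{m_j}.
\]
Multiply the equation $(\delta a)_{(i,i',m_1,\dots,m_j)}=0$ by $d\phi_{m_1}\wedge\dots\wedge d\phi_{m_j}$ and sum over $m_1,\dots,m_j$. The terms in which some $m_l$ is deleted disappear, leaving $\gamma_{i'}=\gamma_i$. Hence every $\gamma_i$ equals $\sum_{i'}\phi_{i'}\gamma_{i'}=W(a)$. If $a'$ has degree $l$, we conclude that
\[
W(a'\smile a)=\sum_{I=(i_0,\dots,i_l)}a'_I\,\theta_I\wedge\gamma_{i_l}=W(a')\wedge W(a).\qedhere
\]
\end{proof}

\subsection{The de Rham theorem}
Let $B$ be the closure of $d\cE^{k-1}_D$ in $L^p$, with $B=0$ if $k=0$.

\begin{lemma}\label{lem:decomposition}
The elements of $Z^k_p(D)$ are exactly the sums $W(a)+\beta$, where $a\in C^k(K,K_D)$ is a cocycle and $\beta\in B$.
\end{lemma}

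\begin{proof}
Such sums are $D$-closed by \eqref{eq:primzero}. Conversely, let $\omega\in Z^k_p(D)$. For $j=0,\dots,k$ we construct a $j$-cochain $a^j$, whose value $a^j_I\in L^p(U_I)$ is a $D$-closed $(k-j)$-form, such that
\[
\delta a^j=0\qquad\text{and}\qquad\omega-W(a^j)\in B.
\]
Start with $a^0_i=\omega|_{U_i}$, so that $W(a^0)=\omega$.

Given $a^j$ with $j<k$, use Lemma \ref{lem:poincare} to choose a $D$-primitive $b_I$ of each $a^j_I$. Set $a^{j+1}=(-1)^{j+1}\delta b$. Then $\delta a^{j+1}=0$. Each $(\delta b)_J$ is a $D$-primitive of $(\delta a^j)_J=0$ on $U_J$, and so is $D$-closed by \eqref{eq:primzero}. Let $\tau_\nu\in\cE_D$ approximate $b_I$ as in the definition of a $D$-primitive. Since $S_I$ is a compact subset of $U_I$,
\[
d(\theta_I\wedge\tau_\nu)\longrightarrow d\theta_I\wedge b_I+(-1)^j\theta_I\wedge a^j_I\qquad\text{in }L^p(M).
\]
The limit thus lies in $B$. Summing over $I$ and using \eqref{eq:Wdelta}, we get $W(a^j)-W(a^{j+1})\in B$. This completes the inductive step.

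By Lemma \ref{lem:poincare}, the functions $a^k_I$ are constants, and they vanish when $S_I$ meets $D$. So $a=a^k$ is the required cocycle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:derham}]
Let $\omega\in Z^k_p(D)$ and $\zeta\in Z^{n-k}_q(E)$. By Lemma \ref{lem:decomposition}, they are the limits in $L^p$ and $L^q$ of forms
\[
\omega_\nu=W(a)+d\tau_\nu,\qquad\zeta_\nu=W(a')+d\tau'_\nu.
\]
Here $a$ and $a'$ are cocycles vanishing on $K_D$ and $K_E$ respectively, $\tau_\nu\in\cE_D$ and $\tau'_\nu\in\cE_E$. The difference $\zeta_\nu\wedge\omega_\nu-W(a')\wedge W(a)$ is a.e.\ the differential of
\[
\tau'_\nu\wedge\omega_\nu+(-1)^{n-k}W(a')\wedge\tau_\nu\in\cE^{n-1}_{\partial M}.
\]
The cocycle $a'\smile a$ vanishes on $K_D\cup K_E=K_{\partial M}$. Lemmas \ref{lem:fundamental} and \ref{lem:whitney} now give
\[
\int_M\zeta\wedge\omega=\int_MW(a'\smile a)=\ip{\lambda^*[a'\smile a]}{[M]}=\lambda^*[a']\cdot\lambda^*[a].
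\]
Since $\lambda^*$ is surjective and the pairing is perfect, this formula shows that $[\omega]:=\lambda^*[a]$ depends only on $\omega$. Likewise $[\zeta]:=\lambda^*[a']$ depends only on $\zeta$. Linearity, surjectivity, \eqref{dr:product} and \eqref{dr:exact} follow.

Finally, Stokes' formula and Lemma \ref{lem:whitney} give $\int_\sigma\omega_\nu=\ip{[\omega]}{[\sigma]}$ for every relative cycle $\sigma$ of $(M,D)$. Fuglede's lemma yields \eqref{dr:periods}.
\end{proof}

\section{$p$-exceptional homology classes}\label{sec:exceptional}

\begin{prop}\label{prop:nonexceptional}
Let $c\in H_k^{\lip}(M,D;\K)$. For every nonnegative Borel function $\rho\in L^p(M)$, the class $c$ contains a $\rho$-finite chain. In other words, $c$ is not $p$-exceptional.
\end{prop}

\begin{proof}
Choose box charts $U_1,\dots,U_m$ whose \emph{cores} $\{\abs x_\infty\le\frac14\}$ cover $M$. Let $\chi\colon\R^n\to[0,1]$ be Lipschitz, equal to $1$ where $\abs x_\infty\le\frac12$ and equal to $0$ where $\abs x_\infty\ge\frac34$. For $t\in[0,1]$ and $v\in V=[0,\eta]^n$, define $f_i^{t,v}$ to be the identity outside $U_i$ and
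\[
f_i^{t,v}(x)=x+\chi(x)\,(tv_1,v_2,\dots,v_n)\qquad\text{in }U_i.
\]
No coordinate decreases, so for small $\eta>0$ this is a $2$-bilipschitz map of the box into itself. Thus $f_i^{t,v}$ maps $M$ into $M$, and $\int_Mh\circ f_i^{t,v}\vol\le C\int_Mh\vol$ for Borel functions $h\ge0$. It is jointly Lipschitz in $(x,t,v)$, and $f_i^{0,v}(D)\subset D$. For $\bv=(v^1,\dots,v^m)\in V^m$, put
\[
F^{t,\bv}=f_m^{t,v^m}\circ\dots\circ f_1^{t,v^1}.
\]
Each factor moves points by $O(\eta)$. We fix $\eta$ so small that, for every $i$, the first $i-1$ factors map the core of $U_i$ into the part of $U_i$ where $\abs x_\infty\le\frac12$. Constants below do not depend on $x$, $t$ or $\bv$.

We claim that
\begin{equation}\label{eq:average}
\int_{V^m}\rho(F^{t,\bv}(x))\,d\bv\le C\,t^{-1/p}\norm\rho_p\qquad\text{for all }x\in M,\ 0<t\le1.
\end{equation}
Let $x$ lie in the core of $U_i$, and fix every parameter except $v^i$. Let $y$ be the image of $x$ under the first $i-1$ factors, and let $g$ be the composition of the last $m-i$ factors. Since $\chi(y)=1$, the map $v\mapsto f_i^{t,v}(y)$ is affine with Jacobian $t$. Hence
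\[
\int_V\rho^p\bigl(g(f_i^{t,v}(y))\bigr)\,dv\le\frac Ct\int_M\rho^p\circ g\,\vol\le\frac{C'}t\norm\rho_p^p.
\]
Integrating over the other parameters and applying H\"older's inequality proves \eqref{eq:average}.

Now take any $\sigma\in c$. Let $P_\bv$ be the prism operator of the Lipschitz homotopy $t\mapsto F^{t,\bv}$, so that $\partial P_\bv+P_\bv\partial=F^{1,\bv}_\#-F^{0,\bv}_\#$. Define
\[
\sigma_\bv=F^{1,\bv}_\#\sigma-P_\bv\partial\sigma=F^{0,\bv}_\#\sigma+\partial P_\bv\sigma.
\]
The maps $F^{0,r\bv}$, $0\le r\le1$, preserve $D$ and form a Lipschitz homotopy from the identity to $F^{0,\bv}$. So the second expression shows that $\sigma_\bv\in c$. The first expression, together with the uniform Lipschitz bounds, gives
\[
\int\rho\,d\mu_{\sigma_\bv}\le C\sum_s\int_{\Delta_k}\rho\bigl(F^{1,\bv}(s(\xi))\bigr)\,d\xi
+C\sum_{s'}\int_0^1\int_{\Delta_{k-1}}\rho\bigl(F^{t,\bv}(s'(\xi))\bigr)\,d\xi\,dt,
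\]
where $s$ and $s'$ run over the simplices of $\sigma$ and $\partial\sigma$. By Tonelli's theorem and \eqref{eq:average}, the integral of the right side over $V^m$ is at most
\[
C\norm\rho_p\Bigl(1+\int_0^1t^{-1/p}\,dt\Bigr).
\]
This is finite because $p>1$. Hence $\sigma_\bv$ is $\rho$-finite for almost every $\bv$.
\end{proof}

\section{Modulus with differential forms}\label{sec:modulus}

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
If $\omega\in Z^k_p(D)$, then $\int_\sigma\omega=\ip{[\omega]}c$ for $p$-a.e.\ $\sigma\in c$, by Proposition \ref{prop:derham}. Since $c$ is not $p$-exceptional, such a form is weakly admissible if and only if $\ip{[\omega]}c\ge1$. It remains to show that a weakly admissible $\omega$ is $D$-closed in each box chart $U$. This is automatic if $k=n$, so let $k<n$.

Choose $\rho\in L^p$ so that $\int_\sigma\omega$ is defined for all $\rho$-finite chains, can be computed from a fixed Borel representative $\tilde\omega$ for those in $U$, and is at least $1$ for those in $c$. Proposition \ref{prop:nonexceptional} provides a $\rho$-finite $\sigma_0\in c$. Let
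\[
b\in\partial C^{\lip}_{k+1}(M;\Z)+C^{\lip}_k(D;\Z)
\]
be $\rho$-finite. For every $m\in\Z$, the chain $\sigma_0+mb$ is a $\rho$-finite member of $c$, so $\int_{\sigma_0}\omega+m\int_b\omega\ge1$. This forces $\int_b\omega=0$.

Let $R$ be a closed, oriented $(k+1)$-dimensional rectangle parallel to the coordinate axes. By Fubini's theorem, for a.e.\ $y$ the function $\tilde\rho$ is integrable over $\partial(R-y)$ and no vertex of $R-y$ lies on $\{x_1=0\}$. Take such a $y$ with $R-y\subset\Omega$. Then $(R-y)\cap Q$ is empty or is again a $(k+1)$-dimensional rectangle. Triangulate it, and delete from its boundary the face that lies in $D$, if there is one. What remains is a chain $b$ as above. Since $\tilde\omega$ vanishes outside $Q$,
\[
\int_{\partial(R-y)}\tilde\omega=\int_b\omega=0.
\]
Consequently, for any mollifier $\kappa$ with $R-\spt\kappa\subset\Omega$,
\[
\int_Rd(\tilde\omega*\kappa)=\int_{\partial R}\tilde\omega*\kappa=\int\kappa(y)\Bigl(\int_{\partial(R-y)}\tilde\omega\Bigr)dy=0.
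\]
As $R$ is arbitrary, the smooth form $d(\tilde\omega*\kappa)$ vanishes on $\{x:x-\spt\kappa\subset\Omega\}$. Letting the support of $\kappa$ shrink to the origin gives $d\tilde\omega=0$ on $\Omega$.
\end{proof}

\section{Duality}\label{sec:duality}

The pairing $\int_M\zeta\wedge\omega$ identifies the $(n-k)$-forms in $L^q$ isometrically with the dual of the $k$-forms in $L^p$. Call $\zeta$ and $\omega$ \emph{conjugate} if
\[
\int_M\zeta\wedge\omega=\norm\zeta_q\norm\omega_p=1.
\]
By the equality case of H\"older's inequality, a nonzero form in either space has exactly one conjugate.

\begin{lemma}\label{lem:minimizer}
Let $c\in H^{\lip}_k(M,D;\K)$ with $c^*\ne0$. Then $\dMod_p(c)$ is attained by a nonzero form. If $\omega$ is any minimizer, its conjugate $\zeta$ lies in $Z^{n-k}_q(E)$, and
\begin{equation}\label{eq:represent}
\int_M\zeta\wedge\alpha=\ip{[\alpha]}c\qquad\text{for all }\alpha\in Z^k_p(D).
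\end{equation}
In particular, $[\zeta]=c^*$.
\end{lemma}

\begin{proof}
Consider the functional $L(\alpha)=\ip{[\alpha]}c$ on the reflexive space $Z^k_p(D)$. By \eqref{eq:PD} and Proposition \ref{prop:derham}, it is nonzero and is given by pairing with any form in the class $c^*$. Hence it is bounded. By Theorem \ref{thm:admissible}, the weakly admissible forms are the half-space $\{L\ge1\}$. So a minimizer exists, and every minimizer $\omega$ satisfies $L(\omega)=1$ and $\norm\omega_p=1/\norm L$.

The Hahn--Banach theorem gives a form $\zeta\in L^q$ that satisfies \eqref{eq:represent} and $\norm\zeta_q=\norm L$. This form is conjugate to $\omega$, and so it is the conjugate of $\omega$. For $\theta\in\cE^{k-1}_D$ we have $\int_M\zeta\wedge d\theta=L(d\theta)=0$. The smooth test forms for $E$-closedness in a box chart have supports that miss the face $D$, so they restrict to such forms $\theta$. Thus $\zeta\in Z^{n-k}_q(E)$. Now \eqref{eq:represent} says that $[\zeta]\cdot w=\ip wc$ for all $w\in H^k(M,D)$, that is, $[\zeta]=c^*$.
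\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Let $\omega$ be a minimizer for $\dMod_p(c)$ and let $\zeta$ be its conjugate, so that $[\zeta]=c^*$. Real homology is dual to real cohomology, so there is a unique $c'\in H^{\lip}_{n-k}(M,E;\R)$ with $\ip u{c'}=u\cdot[\omega]$ for all $u\in H^{n-k}(M,E)$. By Proposition \ref{prop:derham}, this condition is equivalent to
\begin{equation}\label{eq:cprime}
\ip{[\beta]}{c'}=\int_M\beta\wedge\omega\qquad\text{for all }\beta\in Z^{n-k}_q(E).
\end{equation}
Taking $\beta=\zeta$ gives $\ip{c^*}{c'}=1$. By Theorem \ref{thm:admissible}, $\zeta$ is therefore weakly admissible for $c'$. The same theorem shows that every weakly admissible $\beta$ satisfies
\[
1\le\int_M\beta\wedge\omega\le\norm\beta_q\norm\omega_p=\norm\beta_q/\norm\zeta_q.
\]
So $\zeta$ is a minimizer for $c'$, and $\dMod_p(c)^{1/p}\dMod_q(c')^{1/q}=\norm\omega_p\norm\zeta_q=1$.

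Suppose that $c''$ also has the two required properties. The first makes $c''$ nonzero and $\zeta$ weakly admissible for it. The second says that $\dMod_q(c'')^{1/q}=\norm\zeta_q$. Hence $\zeta$ is a minimizer for $c''$. Its conjugate is $\omega$, so Lemma \ref{lem:minimizer}, applied to $(E,q,n-k)$, shows that $c''$ satisfies \eqref{eq:cprime}. Therefore $c''=c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Poincar\'e--Lefschetz duality over $\Z$ and the universal coefficient theorem give $\ip{c^*}{c'}=\pm1$. Since $H^{\lip}_{n-k}(M,E;\R)$ is one-dimensional, the class provided by Theorem \ref{thm:relative} is the real image of $\pm c'$. By Theorem \ref{thm:admissible}, neither a change of sign nor the passage to real coefficients changes the modulus.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors and A. Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. 83 (1950), 101--129.

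\bibitem{AO} H. Aikawa and M. Ohtsuka, \emph{Extremal length of vector measures}, Ann. Acad. Sci. Fenn. Math. 24 (1999), 61--88.

\bibitem{ADS} L. Ambrosio, S. Di Marino and G. Savar\'e, \emph{On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc. 17 (2015), 1817--1853.

\bibitem{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem{Backus} A. Backus, \emph{An $\infty$-Laplacian for differential forms, and calibrated laminations}, arXiv:2404.02215.

\bibitem{deRham} G. de Rham, \emph{Differentiable Manifolds}, Springer, 1984.

\bibitem{Dold} A. Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FH} M. H. Freedman and Z.-X. He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. 134 (1991), 189--229.

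\bibitem{Fuglede} B. Fuglede, \emph{Extremal length and functional completion}, Acta Math. 98 (1957), 171--219.

\bibitem{Gehring} F. W. Gehring, \emph{Extremal length definitions for the conformal capacity of rings in space}, Michigan Math. J. 9 (1962), 137--150.

\bibitem{GKS} V. M. Gol'dshtein, V. I. Kuz'minov and I. A. Shvedov, \emph{Differential forms on Lipschitz manifolds}, Siberian Math. J. 23 (1982), 151--161.

\bibitem{GMM} V. Gol'dshtein, I. Mitrea and M. Mitrea, \emph{Hodge decompositions with mixed boundary conditions and applications to partial differential equations on Lipschitz manifolds}, J. Math. Sci. 172 (2011), 347--400.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{IL} T. Iwaniec and A. Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. 125 (1993), 25--79.

\bibitem{KP} I. Kangasniemi and E. Prywes, \emph{On the moduli of Lipschitz homology classes}, arXiv:2208.14517.

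\bibitem{Lohvansuu} A. Lohvansuu, \emph{On the duality of moduli in arbitrary codimension}, arXiv:2007.03523.

\bibitem{Mitsuishi} A. Mitsuishi, \emph{The coincidence of the homologies of integral currents and of integral singular chains, via cosheaves}, Math. Z. 292 (2019); arXiv:1304.0152.

\bibitem{Munkres} J. R. Munkres, \emph{Elements of Algebraic Topology}, Addison-Wesley, 1984.

\bibitem{RS} C. Riedweg and D. Sch\"appi, \emph{Singular (Lipschitz) homology and homology of integral currents}, arXiv:0902.3831.

\bibitem{Teleman} N. Teleman, \emph{The index of signature operators on Lipschitz manifolds}, Publ. Math. IH\'ES 58 (1983), 39--78.

\bibitem{Weil} A. Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. 26 (1952), 119--145.

\bibitem{Whitney} H. Whitney, \emph{Geometric Integration Theory}, Princeton University Press, 1957.

\bibitem{Ziemer} W. P. Ziemer, \emph{Extremal length and conformal capacity}, Trans. Amer. Math. Soc. 126 (1967), 460--473.

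\end{thebibliography}

\end{document}
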